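\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\fieldchar}{char}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\title{The integral Chow ring of the moduli stack of rational maps}
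\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We compute the integral Chow ring of the moduli stack of degree $d$ rational self-maps of $\PP^1$, for every $d\geq2$. For endomorphisms of $\PP^{n-1}$ we give an explicit presentation at every prime not dividing $d\cdot\gcd(n,d-1)$. When $d$ is a power of the characteristic, we show that the Chow ring agrees, after inverting $d$, with that of the finite group $\PGL_n(\F_d)$.
\end{abstract}

\maketitle

\section{Introduction}

Many moduli stacks have the form $[U/G]$, where $U$ is the complement of a hypersurface $\Delta$ in a representation of $G$. Their Chow rings fit into an excision sequence
$$
\CH^G_*(\Delta)\rightarrow\CH(BG)\rightarrow\CH([U/G])\rightarrow0.
$$
Some relations are easily read off from a resolution of $\Delta$. With integer coefficients, the difficulty is to decide when all of them have been found. This is usually done by covering every stratum of $\Delta$ with a variety whose Chow groups are known, as in \cite{Vis98, EF09, FV18}.

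We study this problem for the basic moduli stack of algebraic dynamics: the stack $\R_d$ of degree $d$ maps $\PP^1\rightarrow\PP^1$ up to conjugation. Its coarse space was described by Milnor for $d=2$ \cite{Mil93} and constructed over $\Z$ by Silverman \cite{Sil98}. Levy \cite{Lev11} treated endomorphisms of $\PP^{n-1}$, whose stack we denote by $\R_{n,d}$. The topology of the space of maps, before dividing by conjugation, was studied in \cite{Seg79, CCMM91}. For the quotient, Bergeron, Filom and Nariman \cite{BFN22} showed that the rational cohomology is trivial, so that all of its characteristic classes are torsion. Cavalieri and Fulghesu \cite{CF23} computed integral Chow rings for a different quotient, in which $\PGL_2$ acts only on the source of a map of odd degree. We know of no earlier computation of $\CH(\R_d)$.

We avoid stratifying $\Delta$ by bounding the Chow ring from both sides. Base points of degenerate maps give relations. A few maps with large automorphism groups, together with one Koszul complex, then show that the list is complete. The result is the following.

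\begin{theoremA}
Let $d\geq2$, and suppose that the characteristic is not $2$.
\begin{enumerate}
\item If $d=2m$, then $\CH(\R_d)$ is generated by classes $c_1,c_2$ of degrees $1,2$, with relations
$$
dc_1,\qquad (d^2-1)c_2-m(m+1)c_1^2.
$$
\item If $d$ is odd, then $\CH(\R_d)$ is generated by classes $\lambda,\gamma_2,\gamma_3$ of degrees $1,2,3$, with relations
$$
2d\lambda,\qquad 2\lambda^2-\tfrac{d^2-1}{2}\gamma_2,\qquad 2\gamma_3,\qquad
d\lambda(\lambda^3+\gamma_2\lambda+\gamma_3).
$$
\end{enumerate}
\end{theoremA}

Much of the argument works in every dimension.

\begin{theoremB}
Let $n,d\geq2$ and let $p$ be a prime.
\begin{enumerate}
\item If $p$ does not divide $d\cdot\gcd(n,d-1)$, then
$$
\CH(\R_{n,d})_{(p)}\cong\Z_{(p)}[c_2,\dots,c_n]/\big((d^i-1)c_i:2\leq i\leq n\big).
$$
\item If $p$ divides $d$, there is a surjection
$$
\Z_{(p)}[c_1,\dots,c_{n-1}]/\big(d^{n-i}c_i:1\leq i<n\big)\rightarrow\CH(\R_{n,d})_{(p)}.
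$$
It is bijective if $n=2$. For any $n$, it is bijective in degrees less than $p$, provided that $p$ is not the characteristic.
\end{enumerate}
\end{theoremB}

At primes dividing $\gcd(n,d-1)$ the ring $\CH(BG)$ is itself unknown in general: when $n$ divides $d-1$, the group is $G=\PGL_n\times\Gm$. We can still identify the relations. Let $H_r\subset\CH(BG)$ be the ideal of relations imposed by base subschemes of length $r$ (Definition \ref{holes}).

\begin{theoremC}
Let $n,d\geq2$.
\begin{enumerate}
\item If the characteristic is zero, or if $d$ is a power of the characteristic, then
$$
\CH(\R_{n,d})[1/d]=\CH(BG)[1/d]/(H_1+\dots+H_n).
$$
\item If the base field contains $\F_q$, then restriction to the Frobenius map gives an isomorphism
$$
\CH(\R_{n,q})[1/q]\xrightarrow{\sim}\CH(B\PGL_n(\F_q))[1/q].
$$
\end{enumerate}
\end{theoremC}

For $n\geq3$ and $p\mid d$, we do not determine the $p$-part of the ring in degrees $p$ and higher.

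Theorem B is an integral refinement of Amerik's constraint on the Chern classes of a projective bundle with a fiberwise endomorphism \cite{Ame03}. The relations $(d^i-1)c_i$ are familiar from Quillen's work on $\GL_n(\F_q)$ \cite{Qui72}, from which we also take the idea of detecting classes on abelian subgroups. Chow rings of finite groups of Lie type were computed by Guillot \cite{Gui04} and, through Lang's theorem, by Brokemper \cite{Bro16}.

\subsection{Assumptions and notation}
We work over a field $k$, which is arbitrary unless stated otherwise, and we fix $n,d\geq2$. Chow rings of quotient stacks are those of \cite{Tot99, EG98}. A subscript $(p)$ denotes localization at $p$. Projective spaces parametrize lines. We use throughout that
$$
\CH(B\GL_n)=\Z[c_1,\dots,c_n],\qquad
\CH(B\mu_N^s)=\Z[t_1,\dots,t_s]/(Nt_1,\dots,Nt_s).
$$

\section{Presentations and relations}

Let $V=k^n$, and let $W=\Sym^d(V^\vee)\otimes V$ be the space of homogeneous polynomial maps $F:V\rightarrow V$ of degree $d$. Let $U\subset W$ be the open set of maps with no base point in $\PP V$. The group $\GL_n\times\Gm$ acts on $W$ by $(g,s)\cdot F=s\,gFg^{-1}$, and the action factors through
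$$
G=(\GL_n\times\Gm)/\{(t,t^{d-1}):t\in\Gm\}.
$$
This group is an extension of $\PGL_n$ by $\Gm$, and $U/\Gm$ is the space of degree $d$ endomorphisms of $\PP V$.

\begin{definition}
We set $\R_{n,d}=[(U/\Gm)/\PGL_n]=[U/G]$ and $\R_d=\R_{2,d}$.
\end{definition}

\begin{definition}
For $a\in\Z$, let $\E_a=[U/\GL_n]$, where $\GL_n$ acts through $g\mapsto(g,(\det g)^a)$. Put $w_a=na+1-d$.
\end{definition}

If $w_a\neq0$, the homomorphism $\GL_n\rightarrow G$ is surjective with kernel $\mu_{|w_a|}$. Thus $\E_a$ is a gerbe over $\R_{n,d}$. By excision, its Chow ring is generated by the classes $c_i=c_i(V)$.

\begin{lemma}\label{gerbe}
If $p\nmid w_a$, then $\CH(\R_{n,d})_{(p)}\rightarrow\CH(\E_a)_{(p)}$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $w=|w_a|$ and $\R=\R_{n,d}$, and localize at $p$. Let $E$ be a direct sum of copies of $V$, of dimension $b$. Let $\pi:P\rightarrow\R$ be the Severi--Brauer fibration associated with $\PP E$. The line bundle $\OO(w)$ descends to $P$; call its first Chern class $\zeta$.

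We claim that $1,\zeta,\dots,\zeta^{b-1}$ is a basis of $\CH(P)$ over $\CH(\R)$. These classes are independent, because $\pi_*\zeta^i=0$ for $i<b-1$ and $\pi_*\zeta^{b-1}=w^{b-1}$ is a unit. The first projection $P\times_{\R}P\rightarrow P$ is the projectivization of the vector bundle $E\otimes\OO(1)$, with hyperplane class $(\mathrm{pr}_2^*\zeta-\mathrm{pr}_1^*\zeta)/w$. The class of the diagonal can therefore be written as $\sum_{i<b}\mathrm{pr}_1^*u_i\cdot\mathrm{pr}_2^*\zeta^i$. Letting it act on $\alpha\in\CH(P)$ gives
$$
\alpha=\sum_{i<b}\pi^*\pi_*(u_i\alpha)\,\zeta^i,
$$
which proves the claim.

The complement of the zero section in $\OO(-w)$ is $[((E\setminus0)\times U)/\GL_n]$. Its Chow ring is $\CH(P)/(\zeta)$. In degrees less than $b$, this ring agrees with $\CH(\E_a)$ by homotopy invariance and excision, and with $\CH(\R)$ by the claim. Now let $b$ grow.
\end{proof}

\begin{lemma}\label{first relations}
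The classes
$$
\rho_i=d^{n-i}\big(c_i(V\otimes(\det V)^a)-d^ic_i(V)\big),\qquad 1\leq i\leq n,
$$
vanish on $\E_a$. For $a=0$ they are $\rho_i=-d^{n-i}(d^i-1)c_i$.
\end{lemma}

\begin{proof}
Let $h$ be the hyperplane class of $\PP V$, so that $\sum_{i=0}^nc_ih^{n-i}=0$. Subtracting $d^n$ times this relation, we find
\begin{equation}\label{euler}
c_n\big(V\otimes(\det V)^a\otimes\OO(d)\big)=\sum_{i=1}^n\rho_ih^{n-i}.
\end{equation}
Over $\E_a$, the universal map is a nowhere vanishing section of this bundle. The projective bundle formula shows that every $\rho_i$ vanishes.
\end{proof}

The same construction applies to several base points at once.

\begin{definition}\label{holes}
Let $\mathcal Q_r$ be the $G$-equivariant vector bundle of rank $nr$ on $\Hilb^r(\PP V)$ whose fiber at $\xi$ is $H^0(\xi,V\otimes\OO(d))$, where the factor $\Gm$ acts by scalars. For a closed subgroup $\Gamma\subset G$, let $H_r^\Gamma\subset\CH(B\Gamma)$ be the ideal consisting of the pushforwards of the classes
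$$
c_{nr}(\mathcal Q_r)\cap\alpha,\qquad\alpha\in\CH^\Gamma_*(\Hilb^r(\PP V)).
$$
We write $H_r=H_r^G$.
\end{definition}

Restricting $F$ to $\xi$ defines a section of $\mathcal Q_r$ on $\Hilb^r(\PP V)\times W$. For $r\geq1$ it has no zeros over $U$, so $H_r^\Gamma$ maps to zero in $\CH([U/\Gamma])$.

\section{Maps with automorphisms}

We now bound the Chow ring from below and prove Theorem B.

\begin{proposition}\label{detection}
Suppose that $p\nmid d$, and let
$$
A=\Z_{(p)}[c_1,\dots,c_n]/\big((d^i-1)c_i:1\leq i\leq n\big).
$$
Every nonzero homogeneous element of $A$ has nonzero pullback along some morphism $B\mu_N^s\rightarrow\E_0$ with $N$ a power of $p$. In particular, $\CH(\E_0)_{(p)}=A$.
\end{proposition}

\begin{proof}
Lemma \ref{first relations} gives a surjection $A\rightarrow\CH(\E_0)_{(p)}$. In positive degree, $A$ is the direct sum of the cyclic groups generated by the monomials $c^\alpha$. The order of $c^\alpha$ is $p^{\nu(\alpha)}$, where
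$$
\nu(\alpha)=\min\{v_p(d^i-1):\alpha_i>0\}.
$$
It is enough to detect the elements of order $p$. Such an element is a nonempty sum
$$
z=\sum_\alpha u_\alpha p^{\nu(\alpha)-1}c^\alpha
$$
over distinct monomials, with $u_\alpha$ a unit and $\nu(\alpha)\geq1$.

Let $\nu$ be the least value of $\nu(\alpha)$ in this sum. Put $N=p^\nu$, let $e$ be the order of $d$ modulo $N$, and let $s=\lfloor n/e\rfloor$. Every $c_i$ that occurs in $z$ has $e\mid i$.

The map
$$
(x_1,\dots,x_e)\mapsto(x_e^d,x_1^d,\dots,x_{e-1}^d)
$$
commutes with the action of $\mu_N$ with weights $1,d,\dots,d^{e-1}$. Take the product of $s$ such maps, and use $x\mapsto x^d$, with the trivial action, on each remaining coordinate. This defines a morphism $B\mu_N^s\rightarrow\E_0$. Since $e$ is a power of $p$ times the order of $d$ modulo $p$, the total Chern class pulls back to
$$
\prod_{j=1}^s\prod_{i=0}^{e-1}(1+d^it_j)\equiv\prod_{j=1}^s\big(1-(-t_j)^e\big)\pmod p.
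$$
Modulo $p$ and up to sign, the classes $c_e,c_{2e},\dots,c_{se}$ thus become the elementary symmetric functions of $t_1^e,\dots,t_s^e$. These are algebraically independent.

The terms of $z$ with $\nu(\alpha)>\nu$ pull back to zero. The other terms give $p^{\nu-1}$ times a polynomial that is nonzero modulo $p$. Hence the pullback of $z$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
Suppose first that $p\nmid d-1$. Lemma \ref{gerbe} applies with $a=0$, and $c_1=0$ in $A$. The result follows from Proposition \ref{detection}.

Suppose now that $p\mid d-1$. Then $p\nmid n$, so $w_1=n+1-d$ is prime to $p$, and it suffices to compute $\CH(\E_1)_{(p)}$. The relation $\rho_1=d^{n-1}w_1c_1$ gives $c_1=0$. The remaining relations then give $(d^i-1)c_i=0$. Thus $A/(c_1)$ surjects onto $\CH(\E_1)_{(p)}$.

Let $z(c_2,\dots,c_n)$ be a homogeneous polynomial in the kernel. Let $z'\in\Z_{(p)}[c_1,\dots,c_n]$ be obtained from $z$ by adding $-c_1/w_1$ to each Chern root. Then $z'\equiv z$ modulo $c_1$.

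Consider a representation $g:\mu_N^s\rightarrow\GL_n$ commuting with some $F\in U$, where $N$ is a power of $p$. There is a character $\chi$ with $\chi^{w_1}\det g=1$. The representation $g'=\chi g$ satisfies
$$
(\det g')\,g'Fg'^{-1}=\chi^{w_1}(\det g)F=F,
$$
so it defines a morphism $B\mu_N^s\rightarrow\E_1$. The pullback of $z$ along this morphism equals the pullback of $z'$ along the morphism to $\E_0$ defined by $g$. The latter is therefore zero. Proposition \ref{detection} gives $z'=0$ in $A$, and hence $z=0$ in $A/(c_1)$.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
Lemma \ref{gerbe} applies with $a=0$. Since each $d^i-1$ is a unit at $p$, Lemma \ref{first relations} gives the stated surjection.

If $n=2$, its source is $\Z_{(p)}[c_1]/(dc_1)$. The map $(xy^{d-1},x^d+y^d)$ has no base point, and it commutes with $\mu_d$ acting with weights $1,0$. The resulting homomorphism to $\CH(B\mu_d)_{(p)}=\Z_{(p)}[t]/(dt)$ sends $c_1$ to $t$. This proves injectivity.

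Now let $n$ be arbitrary and $p\neq\fieldchar k$. Since $p\leq d$, any $p$ distinct points impose independent conditions on forms of degree $d$. The closure of the locus of maps with at least $p$ distinct geometric base points therefore has codimension at least $pn-p(n-1)=p$ in $W$.

Work on an approximation of $[W/\GL_n]$ by a scheme. Let $Z$ be an integral subvariety of codimension less than $p$ that lies in the complement of $U$. The base scheme at the generic point of $Z$ is nonempty and has fewer than $p$ geometric points. It therefore has a closed point of degree prime to $p$. It follows that a prime-to-$p$ multiple of $[Z]$ is pushed forward from the subbundle
$$
\{(x,F):F(x)=0\}\subset\PP V\times W.
$$
The class of this subbundle is \eqref{euler}, and every class on it is pulled back from $\PP V$. By the projection formula, $[Z]$ lies in the ideal $(\rho_1,\dots,\rho_n)$ localized at $p$.
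\end{proof}

\section{Comparison with the Frobenius map}

Let $\Gamma\subset G$ be a closed subgroup. Suppose that $\Gamma$ preserves an $n$-dimensional subspace $V'^\vee\subset\Sym^d(V^\vee)$ with no base point. This subspace defines a finite flat $\Gamma$-equivariant morphism
$$
\phi:\PP V\rightarrow\PP V'
$$
of degree $d^{n-1}$. It also defines a subrepresentation $M=\Hom(V',V)\subset W$, and $M\cap U$ is the set of isomorphisms $V'\rightarrow V$.

\begin{proposition}\label{comparison}
Let $I$ and $I'$ be the kernels of the surjections from $\CH(B\Gamma)$ to $\CH([U/\Gamma])$ and to $\CH([(M\cap U)/\Gamma])$. After inverting $d$,
$$
I=I'=H^\Gamma_1+\dots+H^\Gamma_n,
$$
provided that $\fieldchar k$ is zero or divides $d$.
\end{proposition}

\begin{proof}
We already know that $\sum H_r^\Gamma\subset I\subset I'$. Localize at a prime $p\nmid d$; then $p\neq\fieldchar k$. Replace $B\Gamma$ by a smooth scheme $Y$ approximating it, and every $\Gamma$-scheme by the associated bundle over $Y$, keeping the same notation. In particular, projective spaces and Grassmannians now denote twisted forms, and products are taken over $Y$.

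For $1\leq r\leq n$, let
$$
Z_r=\{(K,F):F|_K=0\}\subset\Gr(r,V')\times M,
$$
and let $J_r$ be the image of $\CH_*(Z_r)$ in $\CH(M)=\CH(Y)$. Every point of $M\setminus U$ lifts to some $Z_r$ over its residue field, by taking $K=\ker F$. Hence $I'=J_1+\dots+J_n$. By induction, it is enough to prove that
\begin{equation}\label{induction}
J_r\subset H_r^\Gamma+J_1+\dots+J_{r-1}.
\end{equation}
The scheme $Z_r$ is a subbundle of $\Gr(r,V')\times M$ whose quotient $\mathcal N$ has fiber $\Hom(K,V)$. So $J_r$ is generated by the pushforwards of the classes $c_{nr}(\mathcal N)\cap[S]$, for integral subvarieties $S\subset\Gr(r,V')$. Fix such an $S$.

Over $k(S)$, the space $\PP K$ is a Severi--Brauer variety of dimension $r-1$. A maximal \'etale subalgebra of the corresponding central simple algebra gives an \'etale subscheme $\eta\subset\PP K$ of length $r$ that spans $\PP K$. Pass to a maximal prime-to-$p$ extension of $k(S)$, all of whose finite extensions have $p$-power degree. The fiber of $\phi$ over each point of $\eta$ has length prime to $p$, so it contains a point of degree one. Thus, over some finite extension of $k(S)$ of degree prime to $p$, there is a subscheme $\xi\subset\PP V$ mapping isomorphically onto $\eta$.

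Let $T\subset\Gr(r,V')\times\Hilb^r(\PP V)$ be the closure of the point $(K,\xi)$. The map $T\rightarrow S$ is proper and generically finite of degree prime to $p$. We may therefore replace $S$ by $T$.

The restriction map $V'^\vee\rightarrow H^0(\xi,\OO(d))$ factors through a map
$$
\theta:K^\vee\rightarrow H^0(\xi,\OO(d))
$$
at the generic point of $T$, and hence on all of $T$. Let $T^\circ$ be the open set where $\theta$ is an isomorphism. It is dense because $\eta$ spans $\PP K$.

On $T\times M$ we have tautological sections $\sigma$ of $\mathcal N$ and $\sigma'$ of $\mathcal Q_r$. The map $\mathcal N\rightarrow\mathcal Q_r$ induced by $\theta$ carries $\sigma$ to $\sigma'$, so the zero schemes satisfy $Z(\sigma)\subset Z(\sigma')$. The localized top Chern classes \cite[\S14.1]{Ful98} of the two sections agree over $T^\circ$. By excision, their difference in $\CH_*(Z(\sigma'))$ is represented by a cycle on $Z(\sigma')$ lying over $T\setminus T^\circ$.

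At a generic point of this cycle, $\theta$ has some rank $r'<r$. We have $r'\geq1$, because $V'^\vee$ has no base point. The dual of the image of $\theta$ is an $r'$-dimensional subspace $K'\subset K$, and the equation $\sigma'=0$ says that $F|_{K'}=0$. So the image of this point in $M$ lifts to $Z_{r'}$ over the residue field of the point. The cycle therefore pushes forward into $J_1+\dots+J_{r-1}$.

We conclude that $c_{nr}(\mathcal N)\cap[T]$ and $c_{nr}(\mathcal Q_r)\cap[T]$ have the same pushforward modulo $J_1+\dots+J_{r-1}$. The pushforward of the second class lies in $H_r^\Gamma$, which proves \eqref{induction}.
\end{proof}

\begin{proof}[Proof of Theorem C]
In all cases we take $V'^\vee=\langle x_1^d,\dots,x_n^d\rangle$.

Suppose that $d=q$ is a power of the characteristic. Then all of $G$ preserves $V'^\vee$, and (1) is Proposition \ref{comparison} with $\Gamma=G$. The orbit map of the Frobenius $(x_1^q,\dots,x_n^q)$ is
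$$
G\rightarrow M\cap U\cong\GL_n,\qquad(g,s)\mapsto s\,g\,(g^{(q)})^{-1}.
$$
It is surjective by Lang's theorem. The stabilizer maps isomorphically onto the fixed subgroup scheme of Frobenius in $\PGL_n$, which is the constant group $\PGL_n(\F_q)$ when $k\supset\F_q$. Hence $[(M\cap U)/G]=B\PGL_n(\F_q)$, and (2) is the equality $I=I'$.

Suppose now that the characteristic is zero. Let $\Gamma\subset G$ be the preimage of the monomial subgroup of $\PGL_n$; it preserves $V'^\vee$. To pass from $\Gamma$ to $G$ we use an argument of Totaro, recorded in \cite[\S2]{Vez00}.

Choose a smooth projective $G$-equivariant compactification $X$ of $G/\Gamma$ whose boundary $D$ has strict normal crossings. Let $\pi:[X/G]\rightarrow BG$ be the projection, and let $\beta$ be the top Chern class of $T_X(-\log D)$. Then $\pi_*\beta$ is the Euler characteristic of $G/\Gamma$, which is $1$. Each component of $D$ is $G$-stable, since $G$ is connected. On each component, the dual of the residue map is a nowhere vanishing invariant section of $T_X(-\log D)$. So $\beta$ annihilates every class supported on $D$.

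Invert $d$, and let $z\in\CH(BG)$ vanish on $[U/G]$. By Proposition \ref{comparison}, its restriction to $B\Gamma=[(G/\Gamma)/G]$ is a sum of pushforwards of classes $c_{nr}(\mathcal Q_r)\cap\alpha_r$. Here $r\leq n$, and $\alpha_r$ is a $G$-equivariant class on $\Hilb^r(\PP V)\times G/\Gamma$. Extend $\alpha_r$ to a class $\bar\alpha_r$ on $\Hilb^r(\PP V)\times X$. The sum of the pushforwards of $c_{nr}(\mathcal Q_r)\cap\bar\alpha_r$ to $X$ differs from $\pi^*z$ by a class supported on $D$. Multiplying by $\beta$ and applying $\pi_*$ expresses $z$ as the sum of the pushforwards of $c_{nr}(\mathcal Q_r)\cap(\beta\cap\bar\alpha_r)$. By the projection formula, $z\in H_1+\dots+H_n$.
\end{proof}

\section{Computing $\CH(\R_d)$}

From now on $n=2$ and $\fieldchar k\neq2$. Theorem B gives the graded ring $\CH(\R_d)_{(p)}$ up to isomorphism unless $p=2$ and $d$ is odd:
\begin{equation}\label{local}
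\CH(\R_d)_{(p)}\cong
\begin{cases}
\Z_{(p)}[c_1]/(dc_1)&\text{if }p\mid d,\\
\Z_{(p)}[c_2]/((d^2-1)c_2)&\text{if }p\nmid2d.
\end{cases}
\end{equation}

We turn to the remaining case. Let $d=2m+1$. The homomorphism $(g,s)\mapsto(\bar g,s(\det g)^{-m})$ identifies $G$ with $\PGL_2\times\Gm$. Let $L$ be the character given by the second factor, and put
$$
\lambda=c_1(L),\qquad\gamma_i=c_i(\mathfrak{sl}_2),\qquad f=\lambda^3+\gamma_2\lambda+\gamma_3.
$$
Since $\PGL_2\cong\mathrm{SO}_3$, we have $\gamma_1=0$ and $\CH(B\PGL_2)=\Z[\gamma_2,\gamma_3]/(2\gamma_3)$ by \cite{Pan98, MV06}. Therefore $\CH(\R_d)$ is a quotient of $\Z[\lambda,\gamma_2,\gamma_3]/(2\gamma_3)$.

\begin{lemma}\label{odd relations}
For $d$ odd, we have $2d\lambda=0$ and $2\lambda^2=\frac{d^2-1}2\gamma_2$ in $\CH(\R_d)$.
\end{lemma}

\begin{proof}
Let $\pi:P\rightarrow\R_d$ be the universal conic, let $T$ be its relative tangent bundle, and let $\tau=c_1(T)$. Then $\pi_*\tau=2$. The Chern roots of $\pi^*\mathfrak{sl}_2$ are $0,\pm\tau$, so $\tau^2=-\gamma_2$.

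The universal map is a nowhere vanishing section of
$$
\mathcal V=V\otimes\OO(1)\otimes T^m\otimes L.
$$
By the Euler sequence, $\mathcal V$ is an extension of $T^{m+1}\otimes L$ by $T^m\otimes L$. Hence
$$
0=(\lambda+m\tau)(\lambda+(m+1)\tau)=\lambda^2-m(m+1)\gamma_2+d\lambda\tau.
$$
Apply $\pi_*$ to this equation and to its product with $\tau$.
\end{proof}

Let $K\subset\PGL_2$ be the four-group generated by $z\mapsto-z$ and $z\mapsto1/z$. Then $\CH(BK)/2=\F_2[u,v]$. The representation $\mathfrak{sl}_2$ restricts to the sum of the three nontrivial characters of $K$, so
$$
\gamma_2\mapsto u^2+uv+v^2,\qquad\gamma_3\mapsto uv(u+v).
$$
These polynomials are algebraically independent. In particular, $\CH(B\PGL_2)/2$ injects into $\CH(BK)/2$.

\begin{proposition}\label{mod two}
For $d$ odd, $\CH(\R_d)/2=\F_2[\lambda,\gamma_2,\gamma_3]/(\lambda f)$.
\end{proposition}

\begin{proof}
We first show that $\lambda f$ is a relation modulo $2$. The Koszul complex of the universal map, twisted by $T^j$, is an exact sequence
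$$
0\rightarrow T^j\rightarrow\mathcal V\otimes T^j\rightarrow T^{d+j}\otimes L^2\rightarrow0.
$$
For $j\geq0$ it stays exact under $\pi_*$. Write $S_j=\pi_*T^j$, a representation of $\PGL_2$ of dimension $2j+1$. Twisting by $L^2$ does not change Chern classes modulo $2$, so
$$
c\big((S_{m+j}\oplus S_{m+j+1})\otimes L\big)=c(S_j\oplus S_{d+j})\quad\text{in }\CH(\R_d)/2.
$$
An involution has eigenvalues $(-1)^i$ on $S_j$, for $-j\leq i\leq j$. It follows that $S_{m+j}\oplus S_{m+j+1}$ and $S_j\oplus S_{d+j}$ both restrict to $m+j+1$ copies of the regular representation of $K$. The regular representation is the restriction of $\mathfrak{gl}_2$. Since restriction to $K$ is injective modulo $2$, we obtain
$$
c(\mathfrak{gl}_2\otimes L)^{m+j+1}=c(\mathfrak{gl}_2)^{m+j+1}.
$$
Dividing the equation for $j=1$ by the one for $j=0$ gives $c(\mathfrak{gl}_2\otimes L)=c(\mathfrak{gl}_2)$. In degree four, this reads $\lambda f=0$.

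To see that there are no other relations, consider the maps
$$
F_+=(x^d,y^d),\qquad F_-=(y^d,-x^d).
$$
The corresponding rational functions $z^d$ and $-z^{-d}$ commute with $K$, so we get two morphisms $BK\rightarrow\R_d$. Represent the generators of $K$ by $(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(y,x)$. Both have determinant $-1$, fix $F_+$, and send $F_-$ to $-F_-$. On both generators, $L$ therefore takes the value $(-1)^m$ for $F_+$ and $(-1)^{m+1}$ for $F_-$.

So $L$ is trivial for one of the two morphisms and nontrivial for the other. In the first case, the kernel of $\F_2[\lambda,\gamma_2,\gamma_3]\rightarrow\F_2[u,v]$ is $(\lambda)$. In the second case, $\lambda$ maps to a Chern root of $\mathfrak{sl}_2$. The kernel is then a prime of height one containing the irreducible polynomial $f$, so it equals $(f)$. Every relation lies in $(\lambda)\cap(f)=(\lambda f)$.
\end{proof}

\begin{proposition}\label{two local}
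Let $d$ be odd, and let $N$ be the largest power of $2$ dividing $(d^2-1)/2$. Then
$$
\CH(\R_d)_{(2)}=\Z_{(2)}[\lambda,\gamma_2,\gamma_3]/(2\lambda,\,N\gamma_2,\,2\gamma_3,\,\lambda f).
$$
\end{proposition}

\begin{proof}
By Lemma \ref{odd relations}, the ring $\CH(\R_d)_{(2)}$ is a quotient of
$$
B=\Z_{(2)}[\lambda,\gamma_2,\gamma_3]/(2\lambda,\,N\gamma_2,\,2\gamma_3).
$$
Every homogeneous element of $2B$ has the form $b\gamma_2^j$ with $b\in\Z_{(2)}$.

Choose $\epsilon=\pm1$ with $d\equiv\epsilon$ modulo $4$. Then $N\geq4$, and $N$ divides $d-\epsilon$. The map $z^{\epsilon d}$ commutes with multiplication by $\mu_N$, which gives a morphism $B\mu_N\rightarrow\R_d$. Under pullback, $\gamma_2\mapsto-t^2$ and $\gamma_3\mapsto0$. The image of $\lambda$ is killed by $2$, so it is a multiple of $(N/2)t$ and its square is zero. Thus $\lambda f\mapsto0$. On the other hand, for $j\geq1$ we have $b\gamma_2^j\mapsto0$ only if $N\mid b$, that is, only if $b\gamma_2^j=0$ in $B$.

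By Proposition \ref{mod two}, we have $\lambda f=b\gamma_2^2$ in $\CH(\R_d)_{(2)}$ for some $b$. Pulling back to $B\mu_N$ shows that $N\mid b$, so $\lambda f=0$.

Now let $z\in B$ be any homogeneous relation of positive degree. By Proposition \ref{mod two} again, $z\in(\lambda f)+2B$. After subtracting a multiple of $\lambda f$, we may assume that $z=b\gamma_2^j$. Pulling back to $B\mu_N$ gives $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $R$ be the ring presented in the statement. We first check that it surjects onto $\CH(\R_d)$.

If $d=2m$, then $w_m=1$, so $\R_d=\E_m$. The relations of Lemma \ref{first relations} are
$$
\rho_1=dc_1,\qquad\rho_2=m(m+1)c_1^2-(d^2-1)c_2.
$$
If $d$ is odd, the first three relations hold by Lemma \ref{odd relations} and the presentation of $\CH(B\PGL_2)$. The class $d\lambda f$ is killed by $2$, and it vanishes after localizing at $2$ by Proposition \ref{two local}. Hence it is zero.

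In either case, the graded pieces of $R$ in positive degree are finite. It therefore suffices to show that $R_{(p)}$ and $\CH(\R_d)_{(p)}$ are abstractly isomorphic as graded groups for each $p$.

If $p\mid d$, the relation in degree two eliminates $c_2$ or $\gamma_2$, and $R_{(p)}$ is the first ring in \eqref{local}. If $p\nmid2d$, the relation in degree one kills $c_1$ or $\lambda$, and $R_{(p)}$ is the second ring in \eqref{local}. If $p=2$ and $d$ is odd, then $R_{(2)}$ is the ring of Proposition \ref{two local}.
\end{proof}

\begin{note}
The Picard group gives an independent check. The character group of $G$ is infinite cyclic, and its generator has weight $n/\gcd(n,d-1)$ on $\Gm$. The complement of $U$ is defined by the resultant, which is irreducible of degree $nd^{n-1}$. So $\operatorname{Pic}(\R_{n,d})$ is cyclic of order $d^{n-1}\gcd(n,d-1)$, in agreement with Theorems A and B.
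\end{note}

\begin{note}
The proofs show that every nonzero class in $\CH(\R_d)$ restricts nontrivially to a finite diagonalizable group of automorphisms of a single rational map. Over $\mathbb C$, the Chow ring of such a group injects into its integral cohomology. Hence the cycle class map $\CH(\R_d)\rightarrow H^*(\R_d,\Z)$ is injective.
\end{note}

\end{document}
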